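\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ma}{\mathcal}
\newcommand{\s}{\subseteq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Sparse hypergraphs: tight exponents beyond three edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $f_r(n,v,e)$ for the largest size of an $n$-vertex $r$-uniform hypergraph in which no $e$ edges fit into $v$ vertices. The following conjecture grew out of a problem of Brown, Erd\H{o}s and S\'os.

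\vspace{5pt}
\textbf{Conjecture:} If $r>k\ge2$ and $e\ge3$ are fixed, then
$$n^{k-o(1)}<f_r(n,er-(e-1)k+1,e)=o(n^k).$$

We prove the lower bound for $e=4,5$ and $r=k+1$, for every $k$. Together with known upper bounds, this settles both parts of the conjecture when $r=k+1\ge e$ and $e\in\{4,5\}$. To our knowledge, no case with $e\ge4$ had been settled before. For $k=2$ we prove the lower bound for $e=9$ and all $r\ge3$, and for $r=3$ and all $e\le13$. The previous ranges, due to Ge and Shangguan and to Kong, Shangguan and Wang, were $e\le8$ and $e\le11$, respectively.
\end{abstract}

\section{Introduction}

\noindent How many edges can a hypergraph have if every few of them cover many vertices? This Tur\'an-type question was raised by Brown, Erd\H{o}s and S\'os \cite{BES} in 1973.

We first fix some notation. An {\it $r$-graph} is a family of $r$-element sets, called edges. It is {\it linear} if two edges never share two vertices. An $r$-partite $r$-graph with parts $V_1,\ldots,V_r$ is identified with a subset of $V_1\times\cdots\times V_r$. For a family $\ma F$ of edges, $v(\ma F)$ is the number of vertices it covers. An $r$-graph is {\it $\ma G_r(v,e)$-free} if $v(\ma F)>v$ for every family $\ma F$ of $e$ of its edges, and $f_r(n,v,e)$ is the largest size of such an $r$-graph on $n$ vertices. We write $[n]=\{1,\ldots,n\}$, take logarithms in base $2$, and let implied constants depend on $r,k,e$.

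It is known from \cite{BES} that $f_r(n,er-(e-1)k,e)=\Theta(n^k)$. One more vertex is expected to change the order of magnitude but not the exponent (see \cite{BES,EFR,AS,GS}).

\begin{conjecture}\label{conj}
If $r>k\ge2$ and $e\ge3$ are fixed, then
$$n^{k-o(1)}<f_r(n,er-(e-1)k+1,e)=o(n^k).$$
\end{conjecture}

For $e=3$ this was proved by Ruzsa and Szemer\'edi \cite{RS} when $r=3$, by Erd\H{o}s, Frankl and R\"odl \cite{EFR} when $k=2$, and by Alon and Shapira \cite{AS} in general.

For $e\ge4$, the two bounds have been established in disjoint ranges. The upper bound holds for $e=4$, $k\ge3$ by S\'ark\"ozy and Selkow \cite{SS}, and for $e=k+1$ by Nagle, R\"odl and Schacht \cite{NRS}. Both results are contained in the following theorem of Ge and Shangguan \cite[Theorem 1.3]{GS}:
\begin{equation}\label{upper}
f_r(n,er-(e-1)k+1,e)=o(n^k)\qquad\text{whenever }r\ge k+1\ge e\ge3.
\end{equation}
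The lower bound was known only for $k=2$. Ge and Shangguan \cite{GS} proved it for all $r\ge3$ and $e=4,5,7,8$. Very recently, Kong, Shangguan and Wang \cite{KSW} added $e=6$ for all $r\ge3$, and $e=9,10,11$ for $r=3$. For $k\ge3$ and $e\ge4$, the best lower bound we are aware of is $\Omega\big(n^{k-1/(e-1)}(\log n)^{1/(e-1)}\big)$, due to Shangguan and Tamo \cite{ST}.

We enlarge the range of the lower bound in three directions. Conjecture \ref{conj} as a whole remains open.

\subsection{Four and five edges for every exponent}

\noindent Our main result concerns the case $r=k+1$.

\begin{theorem}\label{main}
For every fixed $k\ge2$ and $e\in\{4,5\}$,
$$f_{k+1}(n,k+e+1,e)\ge n^k\,2^{-O(\sqrt{\log n})}.$$
\end{theorem}

Combining it with \eqref{upper} gives the following.

\begin{proposition}
Conjecture \ref{conj} is true when $r=k+1\ge e$ and $e\in\{4,5\}$. For instance,
$$n^{3-o(1)}<f_4(n,8,4)=o(n^3)\quad\text{and}\quad n^{4-o(1)}<f_5(n,10,5)=o(n^4).$$
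\end{proposition}

The usual additive constructions cannot give the case $e=4$, $k\ge3$. For example, take $n^{3-o(1)}$ solutions of $x_1+x_2+x_3+x_4=0$ in an abelian group of order $n$. Those with the most popular value of $x_1+x_2$ form a bipartite graph between pairs $(x_1,x_2)$ and pairs $(x_3,x_4)$, with $2n$ vertices and $n^{2-o(1)}$ edges. This graph has a 4-cycle, which gives four edges on eight vertices.

We use the equation $\sum_{i<j}x_ix_j=\text{const}$ instead. It excludes these 4-cycles. On the other hand, once all but three variables are fixed, it becomes the addition law of a cyclic group, in coordinates that depend on the fixed values. Behrend's theorem \cite{Behrend} can then be applied in each of these groups separately.

\subsection{Nine edges for every uniformity}

\noindent For $k=2$ and arbitrary $r$, we settle the first case of the lower bound left open by \cite{GS,KSW}.

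\begin{theorem}\label{nine}
For every fixed $r\ge3$, $f_r(n,9r-15,9)>n^{2-o(1)}$.
\end{theorem}

The hypergraph is that of \cite{GS}, with a further family of three-term equations excluded.

\subsection{Up to thirteen edges in 3-graphs}

\begin{theorem}\label{thirteen}
There is a linear 3-graph with $n$ vertices and $n^2\,2^{-O((\log n)^{2/3})}$ edges that is $\ma G_3(e+3,e)$-free for all $3\le e\le13$. In particular, $f_3(n,15,12)$ and $f_3(n,16,13)$ are at least $n^{2-o(1)}$.
\end{theorem}

Here we use the key idea of Kong, Shangguan and Wang \cite{KSW}, a cubic term delayed by one coordinate. Our addition is to draw every coordinate from a family of congruent triples of Euclidean vectors. A forbidden configuration then has a geometric image, which we analyse according to its dimension. Remark \ref{limit} shows that this construction fails at $e=18$.

\subsection{Outline of the paper}

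\noindent Section \ref{sec:tools} collects the lemmas on spheres and solution-free sets. Theorems \ref{main}, \ref{nine} and \ref{thirteen} are proved in Sections \ref{sec:main}, \ref{sec:nine} and \ref{sec:thirteen}, respectively.

\section{Solution-free sets and congruent tuples}\label{sec:tools}

\noindent The first lemma is a standard form of Behrend's construction \cite{Behrend}.

\begin{lemma}\label{behrend}
\begin{itemize}
\item[\rm(1)] Let $1\le T\le N^{o(1)}$ be an integer. There is $S\s[N]$ with $|S|\ge N2^{-O(\sqrt{\log N\log 2T})}$ such that no three distinct $m_1,m_2,m_3\in S$ satisfy $\alpha(m_1-m_2)=\beta(m_1-m_3)$ with integers $0<|\alpha|,|\beta|\le T$.
\item[\rm(2)] A cyclic group of order $N$ can be colored with $2^{O(\sqrt{\log N})}$ colors so that $a-s,a,a+s$ have the same color only if $s=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $d=\lfloor\sqrt{\log N/\log 2T}\rfloor$ and $h=\lfloor N^{1/d}/2T\rfloor$. Some sphere about the origin contains at least $h^d/(dh^2)$ points of $\{0,\ldots,h-1\}^d$. Read these points as integers in base $2Th$, and add $1$ to each. An equation of the given form must hold digit by digit, so a solution would give three collinear points on the sphere.

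(2) Apply (1) with $T=1$ in $[\lfloor N/2\rfloor]$. In the resulting set $S$, the congruence $x+z\equiv2y\pmod N$ forces $x=y=z$. With positive probability, $O(N\log N/|S|)$ random translates of $S$ cover $\Z_N$. Color each element by the first translate containing it.
\end{proof}

We call a family of tuples $(x_1,\ldots,x_r)$ of vectors in $\R^d$ {\it congruent} if each inner product $\langle x_i,x_j\rangle$ is constant on the family. By the pigeonhole principle, there is a congruent family
\begin{equation}\label{family}
B(k,h,d)\s\Big\{(x_1,\ldots,x_{k+1}):x_1,\ldots,x_k\in[h]^d,\ \sum_{j=1}^{k+1}x_j=0\Big\}
\end{equation}
with at least $h^{kd}/(dh^2)^{k^2}$ members.

\begin{lemma}\label{plane}
Let $B$ be a congruent family of $r$-tuples. Suppose that a two-dimensional subspace $W$ contains $x_j-x_j'$ for all $x,x'\in B$ and all $j$. Then there are vectors $o_j\perp W$ and $\xi_j\in W$ such that every member of $B$ has the form $(o_1+g\xi_1,\ldots,o_r+g\xi_r)$, where $g$ is an orthogonal map of $W$. In particular, each coordinate is either constant on $B$ or takes every value at most twice.
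\end{lemma}

\begin{proof}
The component $o_j$ of $x_j$ orthogonal to $W$ is constant on $B$. So the projections of the tuples to $W$ have the same Gram matrix, and differ by orthogonal maps. If $\xi_j=0$, the $j$th coordinate is constant. Otherwise at most two orthogonal maps of the plane send $\xi_j$ to a given vector.
\end{proof}

\section{Sparse $(k+1)$-graphs}\label{sec:main}

\noindent Throughout this section $r=k+1$. If a family $\ma F$ of $r$-tuples takes $v_j$ values in coordinate $j$, then $v(\ma F)=r+\sum_j(v_j-1)$.

\subsection{$\ma G_{k+1}(k+5,4)$-free hypergraphs}

\noindent Let $q\equiv3\pmod4$ be a large prime and $\chi$ the quadratic character of $\F_q$, so that $\chi(-1)=-1$. Fix a linear order on $\F_q$. For $x\in\F_q^r$ put
$$Q(x)=\sum_{i<j}x_ix_j,\qquad D_i(x)=\sum_{j\ne i}x_j.$$
At least $\binom qr-rq^{r-1}$ points satisfy $x_1<\cdots<x_r$ and $D_i(x)\ne0$ for all $i$. Among them, choose a set $\ma H_0$ of size $\Omega(q^k)$ on which $Q,\chi(D_1),\ldots,\chi(D_r)$ are all constant. We regard $\ma H_0$ as an $r$-partite $r$-graph on $rq$ vertices.

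Adding $t$ to $x_i$ adds $tD_i(x)$ to $Q(x)$. Hence two edges of $\ma H_0$ differ in at least two coordinates.

\begin{lemma}\label{fourcycles}
Let $x\ne x'$, $y\ne y'$, $z\ne z'$ and $w\ne w'$. Then $\ma H_0$ has no four edges which agree outside four coordinates, and whose restrictions to these coordinates (taken in any order) have one of the forms
\begin{itemize}
\item[\rm(1)] $(x,y,z,w),\ (x,y,z',w'),\ (x',y',z,w),\ (x',y',z',w')$;
\item[\rm(2)] $(x,y,z,w),\ (x,y,z',w'),\ (x',y',z,w'),\ (x',y',z',w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) With the other coordinates fixed, there are constants $\sigma,\tau$ such that
$$Q=xy+zw+(x+y)(z+w)+\sigma(x+y+z+w)+\tau.$$
Summing over the four edges with signs $+,-,-,+$ gives
$$(x+y-x'-y')(z+w-z'-w')=0.$$
By symmetry we may assume that $x+y=x'+y'$. Comparing the first and third edges gives $xy=x'y'$, so $\{x,y\}=\{x',y'\}$. Every edge is an increasing sequence, so $x=x'$, a contradiction.

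(2) Let $i,j$ be the positions of $z,w$, and let $A,B$ be the first two edges. Comparing both with the point $(x,y,z',w)$, we get
$$(z-z')D_i(A)=(w'-w)D_j(B).$$
Thus $\chi\big((z-z')(w'-w)\big)$ equals the constant value of $\chi(D_i)\chi(D_j)$ on $\ma H_0$. The last two edges give the same value for $\chi\big((z-z')(w-w')\big)$. This contradicts $\chi(-1)=-1$.
\end{proof}

Three edges form a {\it triangle} if they agree outside three coordinates and their restrictions to these coordinates are
\begin{equation}\label{triangle}
(x',y,z),\quad(x,y',z),\quad(x,y,z'),\qquad\text{where }x\ne x',\ y\ne y',\ z\ne z'.
\end{equation}

\begin{lemma}\label{notriangle}
There is a triangle-free $\ma H\s\ma H_0$ with $|\ma H|\ge q^k2^{-O(\sqrt{\log q})}$.
\end{lemma}

\begin{proof}
Fix a set $I$ of three coordinates. Fix also the values of the other coordinates, and let $\sigma$ be their sum. For an edge of $\ma H_0$ with these values and with restriction $(x,y,z)$ to $I$, put $X=x+\sigma/2$, $Y=y+\sigma/2$ and $Z=z+\sigma/2$. As $Q$ is constant, there is $\omega\in\F_{q^2}$ such that all these edges satisfy
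$$XY+YZ+ZX=-\omega^2.$$
The sums $X+Y$, $Y+Z$, $Z+X$ are the values $D_i$, $i\in I$, so they are nonzero. Therefore $X^2-\omega^2=(X+Y)(X+Z)\ne0$, and likewise for $Y$ and $Z$.

If $\omega=0$, then $1/X+1/Y+1/Z=0$. If $\omega\ne0$, then
$$\frac{X+\omega}{X-\omega}\cdot\frac{Y+\omega}{Y-\omega}\cdot\frac{Z+\omega}{Z-\omega}=1,$$
because the numerator and denominator differ by $2\omega(XY+YZ+ZX+\omega^2)$. In either case we have an injective map $\phi$ from the values that occur to a cyclic group, namely $(\F_q,+)$ or $\F_{q^2}^*$, such that in additive notation all these edges satisfy
$$\phi(x)+\phi(y)+\phi(z)=0.$$
Color the group by Lemma \ref{behrend} (2), and let the {\it $I$-color} of the edge be the color of $\phi(x)-\phi(y)$.

Consider a triangle \eqref{triangle} on $I$, and put $s=\phi(x)+\phi(y)+\phi(z)$ and $a=\phi(x)-\phi(y)$. Then $\phi(x')=\phi(x)-s$ and $\phi(y')=\phi(y)-s$, so $s\ne0$. The three edges have the colors of $a-s$, $a+s$ and $a$. Hence their $I$-colors are not all equal.

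Doing this for every $I$ and all fixed values assigns to each edge a list of $\binom r3$ colors, from a common palette of size $2^{O(\sqrt{\log q})}$. Let $\ma H$ consist of the edges with the most popular list.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} for $e=4$}]
For large $n$, choose a prime $q\equiv3\pmod4$ with $n/2r\le q\le n/r$. We show that the hypergraph $\ma H$ of Lemma \ref{notriangle} is $\ma G_r(r+4,4)$-free.

We first check that any three edges cover at least $r+4$ vertices. Suppose instead that $\sum_j(v_j-1)\le3$. Each of the three pairs of edges is separated by at least two coordinates. A coordinate separates two pairs if $v_j=2$ and three pairs if $v_j=3$. So exactly three coordinates are nonconstant, each has $v_j=2$, and each pair is separated exactly twice. This is a triangle, a contradiction.

Now suppose that four edges cover at most $r+4$ vertices. Then they cover exactly $r+4$, and so do any three of them. Thus every vertex lies in at least two of the edges. It follows that exactly four coordinates are nonconstant, and each of them splits the edges into two pairs.

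There are three such splittings. None occurs three times, since two edges differ in at least two coordinates. So some splitting occurs exactly twice. If the remaining two coordinates give the same splitting, we have form (1) of Lemma \ref{fourcycles}. Otherwise we have form (2). Both are impossible.
\end{proof}

\subsection{$\ma G_{k+1}(k+6,5)$-free hypergraphs}

\begin{proof}[\textbf{Proof of Theorem \ref{main} for $e=5$}]
Put $d=\lfloor\sqrt{\log n}\rfloor$ and $h=\lfloor(n/r)^{1/d}/k\rfloor$. The family $B(k,h,d)$ in \eqref{family} is an $r$-partite $r$-graph with at most $r(kh)^d\le n$ vertices and $n^k2^{-O(\sqrt{\log n})}$ edges. Suppose that five of its edges satisfy
\begin{equation}\label{five}
\sum_j(v_j-1)\le5.
\end{equation}
Any two of them differ in at least two coordinates. We shall find two coordinates with $v_j=5$, contradicting \eqref{five}.

Let $X_j$ be the $5\times d$ matrix whose rows are the five vectors $x_j$ minus their average, and let $U_j$ be its column space. Then $\sum_jX_j=0$ and $\dim U_j\le v_j-1$. Let $U=\sum_jU_j$, and let $W$ be the sum of the row spaces of the $X_j$. The map $\xi\mapsto(X_1\xi,\ldots,X_r\xi)$ embeds $W$ in the kernel of the addition map $U_1\oplus\cdots\oplus U_r\to U$. Hence
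$$\dim W+\dim U\le5.$$

\noindent\textbf{Case 1.} $\dim U\le2$. Viewed as points of $\R^{rd}$, the five edges lie in an affine plane. They also lie on a sphere, so no three are collinear. Each coordinate $x_j$ is an affine function on this plane. If it had rank one, its values on the five edges would lie on a line and on a sphere. There would then be at most two values, and three of the edges would be collinear. So every nonconstant coordinate has rank two, and has $v_j=5$.

\vspace{5pt}
\noindent\textbf{Case 2.} $\dim W\le2$. By Lemma \ref{plane}, every nonconstant coordinate has $v_j\ge3$. By \eqref{five} there are only two such coordinates. Any two edges must differ in both, so both have $v_j=5$.
\end{proof}

\section{$\ma G_r(9r-15,9)$-free hypergraphs}\label{sec:nine}

\noindent The case $r=3$ of Theorem \ref{nine} is contained in \cite{KSW} and in Theorem \ref{thirteen}, so let $r\ge4$. A vertex of $V_i$ is said to have {\it color} $i$. A {\it rainbow cycle} of length $l$ is a cyclic sequence of $l$ distinct edges in which consecutive edges meet, in vertices of $l$ different colors. Define the {\it overlap} of a family of edges by
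$$\ov(\ma F)=r|\ma F|-v(\ma F)=\sum_{u\in V(\ma F)}(\deg_{\ma F}(u)-1).$$
We need two results of Ge and Shangguan. The bound on the $b_i$ in the first one appears in the proof of \cite[Theorem 3.9]{GS}.

\begin{lemma}[{\cite[Theorems 3.9 and 4.3]{GS}}]\label{GS1}
For large $N$ there are distinct positive integers $b_1,\ldots,b_r\le N^{o(1)}$ and a set $M\s[N]$ of size $N^{1-o(1)}$ such that
$$\ma H_M=\{(y+b_1m,\ldots,y+b_rm):y\in[N],\ m\in M\}$$
is linear and has no rainbow cycle of length three or four.
\end{lemma}

\begin{lemma}[{\cite[Theorems 1.6 and 5.6, Lemma 5.11]{GS}}]\label{GS2}
In a linear $r$-partite $r$-graph with no rainbow cycle of length three or four, any three, six and eight edges have overlap at most $2$, $9$ and $12$, respectively. If six edges have overlap $9$, then every other edge has at most one vertex in their union.
\end{lemma}

Let $S$ be given by Lemma \ref{behrend} (1) with $T=(\max_ib_i)^3$. By averaging, some translate of $S$ contains $N^{1-o(1)}$ elements of $M$. We replace $M$ by this intersection. Then $\ma H_M$ has $N^{1+o(1)}$ vertices and $N^{2-o(1)}$ edges.

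Suppose that $\ma F\s\ma H_M$ has nine edges and $\ov(\ma F)\ge15$. Lemma \ref{GS2} has two consequences.
\begin{itemize}
\item[(a)] Every edge of $\ma F$ contains at least three vertices of degree at least two, since the other eight edges have overlap at most $12$.
\item[(b)] No six edges of $\ma F$ have overlap $9$ or more, since otherwise $\ov(\ma F)\le9+2+3$.
\end{itemize}

\begin{lemma}\label{degree}
Every vertex of $\ma F$ has degree at most two.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_l$ be the edges through a vertex of color $c$, where $l\ge3$. Any other edge has at most one vertex in their union, because $\ma F$ is linear and three edges have overlap at most $2$. By (a), $3l\le9$. So $l=3$, and the family $\ma N$ of the other six edges splits into pairs $\ma N_1,\ma N_2,\ma N_3$, where the two members of $\ma N_i$ meet $P_i$ in different vertices of degree two. These two members are disjoint from each other. Also $\ov(\ma N)=\ov(\ma F)-2-6\ge7$.

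The {\it type} of $U\in\ma N_i$ is the color of $U\cap P_i$. Write $\zeta(A)$ for the $c$th coordinate of an edge $A$, and $m(A)$ for its parameter in $M$. Call $U\in\ma N_i$ and $U'\in\ma N_j$ a {\it link} if they meet in a vertex of some color $g\ne c$. The link has {\it indices} $\{i,j\}$ and {\it values} $\{\zeta(U),\zeta(U')\}$. The two values differ by linearity.

The color $g$ differs from both types, and the cycle $P_i,U,U',P_j$ is not rainbow. So $U$ and $U'$ have the same type $a$. Two edges $A,A'$ meeting in color $t$ satisfy $\zeta(A)-\zeta(A')=(b_c-b_t)(m(A)-m(A'))$. Going around the cycle, we obtain
$$m(P_i)-m(P_j)=\frac{b_g-b_a}{(b_c-b_a)(b_c-b_g)}\big(\zeta(U)-\zeta(U')\big).$$
The numbers $m(P_1),m(P_2),m(P_3)$ are distinct. Two links with the same values and different indices would make them a solution of an equation excluded by the choice of $S$. Therefore
\begin{equation}\label{links}
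\text{links with the same values have the same indices.}
\end{equation}

Let $\nu\ge2$ be the number of values of $\zeta$ on $\ma N$, and $\tau\ge2$ the number of types. Vertices of color $c$ contribute $6-\nu$ to $\ov(\ma N)$. There are at most three edges of each type, so their overlap is less than their number. Hence the other vertices contribute at most $6-\tau$, and $\nu+\tau\le5$.

If $\nu=2$, all links have the same indices by \eqref{links}. As linked edges have equal types, there are at most two links, and $\ov(\ma N)\le4+2$. This is a contradiction.

So $\nu=3$ and $\tau=2$. Each type has three edges, to whose overlap the colors other than $c$ contribute exactly $2$. These three edges therefore have distinct values of $\zeta$ and form at least two links. There are only three pairs of values, so two links of different types have the same values. By \eqref{links} they have the same indices, say $\{1,2\}$. Then both edges of $\ma N_3$ have the remaining value of $\zeta$, although they are disjoint.
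\end{proof}

Let $\Gamma$ be the intersection graph of $\ma F$, with each of its edges colored by the color of the common vertex. By Lemma \ref{degree}, it has nine nodes and at least 15 edges. It is triangle-free, has minimum degree at least three, and is properly colored with no rainbow 4-cycle.

\begin{lemma}\label{K23}
$\Gamma$ contains no $K_{2,3}$.
\end{lemma}

\begin{proof}
Let $P,P'$ have the common neighbors $U_1,\ldots,U_l$, where $l\ge3$. Let $a_i,a_i'$ be the colors of $PU_i$ and $P'U_i$. For $i\ne j$ we have $a_i'=a_j$ or $a_j'=a_i$. Each $a_i'$ equals at most one $a_j$, and conversely. So $l=3$, and we may assume that $a_i'=a_{i+1}$, with indices modulo $3$.

Suppose that another node $W$ has two neighbors among these five. They cannot be adjacent and cannot be $P,P'$, so by symmetry they are $U_1,U_2$. The color $a_2$ is already used at both $U_1$ and $U_2$. Hence the cycle $PU_1WU_2$ forces $WU_2$ to have color $a_1$, and the cycle $P'U_1WU_2$ forces $WU_1$ to have color $a_3$.

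The vector $P+P'+W-U_1-U_2-U_3$ has the form $(y+b_1m,\ldots,y+b_rm)$ and vanishes in coordinates $a_1$ and $a_3$. So it is zero. Its coordinate $a_2$ shows that $W$ meets $U_3$. These six edges then have overlap $9$, contrary to (b).

Thus each of the other four nodes has at most one neighbor among the five. Since $\Gamma$ is triangle-free, it has at most $6+4+4<15$ edges, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nine}}]
A node of $\Gamma$ of degree $d$ starts at least $2d$ paths of length two, and at most $2(8-d)$ by Lemma \ref{K23}. So $d\le4$. If $d=4$, then all its neighbors have degree three, and it has exactly two common neighbors with each non-neighbor.

The degree sum is at least $30$, so there are three nodes of degree four, and they are pairwise nonadjacent. Their neighborhoods are 4-subsets of the other six nodes, and any two of them cover all six. Hence each of the six nodes is adjacent to at least two of the three. Any two of the six therefore have a common neighbor, and are nonadjacent. So $\Gamma$ has only $12$ edges. This contradiction shows that $\ma H_M$ is $\ma G_r(9r-15,9)$-free.
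\end{proof}

\section{Using congruent triples to construct sparse 3-graphs}\label{sec:thirteen}

\subsection{The construction}

\noindent Let $d$ be large, $h=2^d$ and $B=B(2,h,d)$. Choose a prime $p$ with $(8h)^d<p\le2(8h)^d$. For $u\in\Z^d$ put $\bar u=\sum_iu_i(8h)^{i-1}\in\F_p$. This map is additive, and
\begin{equation}\label{faithful}
\bar u=0\text{ and }\|u\|_\infty<8h\quad\text{imply}\quad u=0.
\end{equation}
The parts of $\ma H$ are three copies of $\F_p^{d+1}$. For each sequence $(x_j,y_j,z_j)_{j=1}^d$ of members of $B$, extended by zero triples at $j=0$ and $j=d+1$, we take the edge with vertices
$$(\bar x_j)_{j=1}^{d+1},\qquad(\bar y_j)_{j=1}^{d+1},\qquad(\bar z_j+\bar x_{j-1}\bar y_{j-1}^{\,2})_{j=1}^{d+1}.$$
The cubic term is that of \cite{KSW}. There are $2^{d^3+O(d^2)}$ vertices and $|B|^d=2^{2d^3-O(d^2)}$ edges.

A {\it dependency} of $\ma F\s\ma H$ is an integer weighting of its edges that sums to zero at every vertex.

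\begin{lemma}\label{image}
For every $\ma F\s\ma H$ with at least two edges, there is a map $\rho:V(\ma F)\to\Z^d$ with the following properties.
\begin{itemize}
\item[\rm(1)] The edges of $\ma F$ are mapped to members of $B$, not all to the same one.
\item[\rm(2)] For every dependency $w$ of $\ma F$,
$$\Psi(w):=\sum_{(x,y,z)\in\ma F}w(x,y,z)\,\overline{\rho(x)}\;\overline{\rho(z)}^{\,2}=0.$$
The same holds after any permutation of the three parts.
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite{KSW}, let $t$ be the first position at which the sequences defining the edges of $\ma F$ are not all equal. The cubic term in coordinate $t$ is common to all these edges. So by \eqref{faithful} the three vertices of an edge determine $x_t$, $y_t$ and $z_t$, respectively. This defines $\rho$ and proves (1).

The $(t+1)$st coordinates of the three vertices of an edge add up to $\bar x_t\bar y_t^{\,2}$. Hence the $w$-weighted sum of this monomial is zero. When $x+y+z=0$ we have
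$$xy^2+zy^2=-y^3\qquad\text{and}\qquad3(xy^2+x^2y)=-(x^3+y^3+z^3).$$
The right-hand sides have weighted sum zero. These identities and their permutations give (2) for all six monomials.
\end{proof}

From now on we use only Lemma \ref{image}, so the three parts play symmetric roles.

Two edges sharing two vertices would have the same image, so $\ma H$ is linear. For a triangle \eqref{triangle}, put $s=\rho(x)+\rho(y)+\rho(z)$ and $a=\rho(x)-\rho(y)$. As $B$ is congruent, the vectors $a-s,a+s,a$ have equal length. Thus $s=0$ and the three images coincide, which is impossible. So $\ma H$ has no triangle, and is $\ma G_3(6,3)$-free.

\subsection{A minimal configuration}

\noindent Put $\delta(\ma A)=v(\ma A)-|\ma A|$. Suppose that some $\ma F\s\ma H$ with $3\le e\le13$ edges has $\delta(\ma F)\le3$, and take $e$ minimal. Then $e\ge4$, and
\begin{equation}\label{minimal}
\delta(\ma A)\ge4\quad\text{for all }\ma A\subsetneq\ma F\text{ with }|\ma A|\ge3.
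\end{equation}
Deleting one edge shows that $v(\ma F)=e+3$ and that all degrees in $\ma F$ are at least two. Fix $\rho$ as in Lemma \ref{image}.

For a part $Z$ of $\ma F$, let $G_Z$ be the bipartite graph that $\ma F$ induces on the other two parts. We color each edge of $G_Z$ by the corresponding vertex of $Z$. As $\ma H$ is linear and triangle-free,
\begin{equation}\label{strong}
\text{a path of at most three edges in $G_Z$ has no repeated color.}
\end{equation}

\begin{lemma}\label{connected}
$G_Z$ is connected for each of the three parts $Z$.
\end{lemma}

\begin{proof}
Suppose not. Let $\gamma_i\ge0$ be the number of edges minus the number of vertices of the $i$th component. Then $|Z|=3+\sum_i\gamma_i$. Each component has at least four edges, so \eqref{minimal} gives $|Z|\ge4+\gamma_i$ for every $i$. Hence at least two of the $\gamma_i$ are positive.

A bipartite component with $\gamma_i\ge1$ has at least six edges, with equality only for $K_{2,3}$. One with $\gamma_i\ge2$ has at least eight. Since $e\le13$, there are exactly two components, both have $\gamma_i=1$, and one is $K_{2,3}$. So $|Z|=5$. But $K_{2,3}$ needs six colors by \eqref{strong}.
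\end{proof}

Let $X,Y,Z$ be the parts of $\ma F$, with $Z$ smallest, and put $G=G_Z$. Then $|Z|\le5$. Let $W$ be the linear span of the differences of points of $\rho(Z)$. As $G$ is connected, $W$ also contains all differences within $\rho(X)$ and within $\rho(Y)$.

Give the edges of a cycle $C$ of $G$ alternating signs, and let $\partial C\in\Z^Z$ record the signed number of edges of each color. Then $\sum_z\partial C(z)=0$ and $\sum_z\partial C(z)\rho(z)=0$. In other words, $\partial C$ is an affine relation among the points $\rho(z)$. We call $C$ {\it balanced} if $\partial C=0$. In that case its signs form a dependency.

Part (1) of the next lemma is the Vandermonde identity of \cite{KSW}.

\begin{lemma}\label{cubic}
Consider a cyclic sequence of triples $(x,y,z)\in\F_p^3$ with $x+y+z=0$, in which consecutive triples agree alternately in $y$ and in $x$. Let $\Psi$ be the alternating sum of $xz^2$.
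\begin{itemize}
\item[\rm(1)] If the $z$-values are $u_1,u_2,u_3,u_1,u_2,u_3$, then $\Psi=\pm(u_1-u_2)(u_2-u_3)(u_3-u_1)$.
\item[\rm(2)] If they are $u_1,u_4,u_2,u_1,u_3,u_2,u_4,u_3$, then
$$\Psi=\pm(u_1-u_3)(u_2-u_4)(u_1-u_2+u_3-u_4).$$
\end{itemize}
\end{lemma}

\begin{proof}
The alternating sums of $z^2$ and $z^3$ vanish. So $\Psi$ is unchanged by a common shift of the $x$-values, and only changes sign when $x$ and $y$ are exchanged. We may thus assume that the first two triples agree in $y$.

In (1), the successive $x$-values are $u_2,u_1,u_3$ up to a shift, and
$$\Psi=u_2(u_1^2-u_3^2)+u_1(u_3^2-u_2^2)+u_3(u_2^2-u_1^2).$$
In (2), they are $u_4,u_1,u_2,u_3$ up to a shift, and
$$\Psi=(u_4-u_2)(u_1^2-u_3^2)+(u_1-u_3)(u_2^2-u_4^2).$$
Both expressions factor as stated.
\end{proof}

\begin{lemma}\label{eight}
A balanced 8-cycle of $G$ has exactly four colors, and their images under $\rho$ are affinely dependent.
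\end{lemma}

\begin{proof}
By \eqref{strong} and balance, each of its colors occurs exactly twice, at cyclic distance three. These pairs of positions form one of the two perfect matchings of the cycle $0,3,6,1,4,7,2,5$. Both give the pattern of Lemma \ref{cubic} (2), up to rotation. By Lemma \ref{image} (2), one of the three factors vanishes. By \eqref{faithful}, it vanishes in $\Z^d$ as well.
\end{proof}

\subsection{The planar case}

\begin{lemma}\label{planarcase}
It is impossible that $\dim W\le2$.
\end{lemma}

Assume that $\dim W\le2$. We first determine the image $\ma F'\s B$ of $\ma F$. For $i=1,2,3$, let $M_i$ be the graph on $\ma F'$ that joins distinct triples with the same $i$th coordinate.

\begin{claim}\label{grid}
The graphs $M_i$ are edge-disjoint matchings, and their union is $K_{2,3}$ or $K_{3,3}$.
\end{claim}

\begin{proof}
By Lemma \ref{connected}, the union of any two $M_i$ is connected. If one coordinate were constant on $\ma F'$, the other two graphs would have no edges. So no coordinate is constant.

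Apply Lemma \ref{plane} with a plane containing $W$. The vectors $\xi_1,\xi_2,\xi_3$ are nonzero and sum to zero. If two were parallel, then all three would be, and one coordinate would determine the triple. Then no $M_i$ would have an edge. So the $\xi_i$ are pairwise nonparallel, and $\ma F'$ is identified with a set of orthogonal maps of the plane. The graph $M_i$ joins $g$ to $gs_i$, where $s_i$ is the reflection fixing $\xi_i$. Thus the $M_i$ are edge-disjoint matchings between rotations and reflections.

Let $S,T$ be the two sides, with $|S|\le|T|=N$. Parametrizing by angles, we regard them as subsets of $\R/\Z$, where $M_i$ joins $\sigma\in S$ to $\sigma+\theta_i$ whenever the latter lies in $T$. The $\theta_i$ are distinct. For $i\ne j$, the graph $M_i\cup M_j$ is a spanning path or cycle. Hence $|S|\ge N-1$, and $T$ is an arithmetic progression with difference $\theta_i-\theta_j$.

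We show that $T$ is a coset of a cyclic group of order $N\ge2$. If $|S|=N$, then $|M_i|+|M_j|\ge2N-1$ for all $i\ne j$. So two of the matchings are perfect and form a spanning cycle, which gives the assertion. If $|S|=N-1$, then every $M_i$ covers $S$. Put $\theta=\theta_2-\theta_1$ and write
$$T=\{t+l\theta:0\le l\le N-1\},\qquad S+\theta_1=\{t+l\theta:0\le l\le N-2\}.$$
Since $S+\theta_3\s T$, we have $\theta_3-\theta_1=j\theta$ for some $2\le j\le N-1$. Then $t+N\theta\in S+\theta_3\s T$, so $N\theta=0$, as required.

Each of $\theta_1-\theta_2$, $\theta_2-\theta_3$ and $\theta_3-\theta_1$ generates this cyclic group. Their sum is zero, so $N$ is odd. The third coordinates of the triples in $T$ form a regular $N$-gon in $\rho(Z)\s\Z^d$, so $N\le5$. In a regular pentagon, the ratio of the squared diagonal to the squared side is irrational. Hence $N=3$. Finally, $S+\theta_i\s T$ holds for some $i$, and therefore for all $i$.
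\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{planarcase}}]
Call the preimage in $\ma F$ of a member of $\ma F'$ a {\it fiber}. By Claim \ref{grid}, there are five or six fibers, arranged in two sides. Fibers on the same side are vertex-disjoint. A fiber can meet each opposite fiber in only one part, and different opposite fibers correspond to different parts.

Let $\sh(\ma A)$ be the number of vertices that a fiber $\ma A$ shares with other fibers. It is at most the number of edges on the opposite side. Put
$$\mu(\ma A)=2\delta(\ma A)-\sh(\ma A)=\big(v(\ma A)-2|\ma A|\big)+\big(v(\ma A)-\sh(\ma A)\big).$$
Each shared vertex lies in exactly two fibers, so $\sum_{\ma A}\mu(\ma A)=2\delta(\ma F)=6$. We have two estimates.
\begin{itemize}
\item[(a)] If $|\ma A|\le3$, then $v(\ma A)\ge2|\ma A|+1$, so $\mu(\ma A)\ge1$. Equality requires that $v(\ma A)=2|\ma A|+1$ and that all vertices of $\ma A$ are shared.
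\item[(b)] If $|\ma A|\ge4$, then $\mu(\ma A)\ge8-\sh(\ma A)$ by \eqref{minimal}.
\end{itemize}

\noindent\textbf{Case 1.} There are five fibers, with sides $\{\ma A_1,\ma A_2,\ma A_3\}$ and $\{\ma B_1,\ma B_2\}$.

Each $\ma A_i$ shares no vertex in one of the parts. As all degrees are at least two, $|\ma A_i|\ge2$. If $|\ma A_i|\le3$, then $\mu(\ma A_i)\ge2$ by (a). Otherwise the opposite side has at most five edges, and $\mu(\ma A_i)\ge3$ by (b).

The second side has at most seven edges, so one $\ma B_j$ has at most three edges and $\mu(\ma B_j)\ge1$. If the other has four or more edges, then the first side has at most eight, so its value of $\mu$ is nonnegative by (b). In all cases $\sum\mu\ge7$, a contradiction.

\vspace{5pt}
\noindent\textbf{Case 2.} There are six fibers.

A fiber with four or more edges faces at most seven edges. Thus $\mu\ge1$ for every fiber, and hence $\mu=1$ for every fiber. If some fiber had four or more edges, then by (b) its side would have six edges and the opposite side seven. By (b) again, the three opposite fibers would each have at most three edges. They would cover $2\cdot7+3>16$ vertices, which is impossible.

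So equality holds in (a) for all six fibers. Each side covers all $e+3$ vertices, and therefore has $e/2\le6$ edges. Each fiber is either a star (all its edges have a common vertex) or a path of three edges. Such a path has $2,2,3$ vertices in the three parts, and would force seven edges on the opposite side. Hence all fibers are stars.

Give each edge of a fiber $\ma A$ the weight $6/|\ma A|$ on one side and $-6/|\ma A|$ on the other. In each part, a star spreads its total weight evenly over its vertices. Two opposite fibers have the same vertex set in the part where they meet. So this weighting $w$ is a dependency.

The graph $M_1\cup M_2$ is a 6-cycle, and $M_3$ joins its opposite nodes. By Lemma \ref{cubic} (1),
$$\Psi(w)=\pm6(u_1-u_2)(u_2-u_3)(u_3-u_1),$$
where $u_1,u_2,u_3$ are the images in $\F_p$ of the three points of $\rho(Z)$. This is nonzero by \eqref{faithful}, contradicting Lemma \ref{image} (2).
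\end{proof}

\subsection{The nonplanar case}

\begin{lemma}\label{spatialcase}
It is impossible that $\dim W\ge3$.
\end{lemma}

\begin{proof}
Suppose that $\dim W\ge3$. Then $|Z|\in\{4,5\}$ and $e\ge3|Z|-3\ge9$. A 4-cycle of $G$ has four colors, so it is not balanced. A balanced 6-cycle would give six edges on nine vertices, contrary to \eqref{minimal}.

The binary cycle space of $G$ has dimension $e-(e+3-|Z|)+1=|Z|-2$. Its elements are edge-disjoint unions of cycles, and have even size. In any subspace, an edge lies in none or in half of the elements. Therefore
\begin{equation}\label{average}
\text{the sizes of the elements of a subspace of dimension $i$ sum to at most $13\cdot2^{i-1}$.}
\end{equation}

If the points $\rho(z)$, $z\in Z$, were affinely independent, all cycles would be balanced. By \eqref{average} with $i=2$, some cycle has length at most eight. This contradicts the first paragraph or Lemma \ref{eight}. Hence $|Z|=5$, $\dim W=3$ and $e\in\{12,13\}$, and the five points have a unique affine relation up to scaling.

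By \eqref{average} with $i=3$, some cycle $C_0$ has length at most six. By \eqref{strong}, every cycle $C$ of length at most six has $\partial C\in\{0,\pm1\}^Z$. So we may name the colors $1,\ldots,5$ in such a way that $R=\partial C_0$ is
$$(1,-1,1,-1,0)\qquad\text{or}\qquad(0,0,0,1,-1).$$
For every cycle, $\partial C$ is an integer multiple of $R$. For cycles of length at most six it is $\pm R$.

Call an element of the cycle space {\it even} if it has an even number of edges of color $4$, and {\it odd} otherwise. Cycles of length at most six are odd. There are thus four odd elements and three nonzero even ones.

\vspace{5pt}
\noindent\textbf{Case 1.} $R=(1,-1,1,-1,0)$.

Here $\rho(1),\ldots,\rho(5)$ are distinct, and the first four are coplanar. Let $G_0$ be the spanning subgraph of $G$ formed by the colors $1,\ldots,4$. It has no isolated vertices.

We claim that a component of $G_0$ containing a cycle is itself a cycle. Since $\rho$ is injective on $Z$, distinct neighbors of a vertex have distinct images. So $\rho$ is nonconstant on both sides of such a component, and distinct edges at a vertex have distinct images. As the component is connected and $\rho(1),\ldots,\rho(4)$ are coplanar, Lemma \ref{plane} applies to its image. Hence all its degrees are at most two, proving the claim.

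By \eqref{average}, some nonzero even element $K$ has at most eight edges. It is an 8-cycle or a union of two 4-cycles. We check that $K\s G_0$. A 4-cycle has $\partial C=\pm R$, and an unbalanced even 8-cycle has $\partial C=\pm2R$, which accounts for all their edges. The four colors of a balanced 8-cycle support an affine relation by Lemma \ref{eight}, so they are $1,\ldots,4$.

Thus $K$ consists of one or two components of $G_0$ and has eight vertices. The remaining $e-10\in\{2,3\}$ vertices of $G$ form a single path $P$ in $G_0$, with $e-11$ edges. So exactly three edges have color $5$.

Every cycle has an even number of edges of color $5$. Hence each of these three edges joins different components of $G_0$. By \eqref{strong}, at most two of them meet $P$, and at most two meet a given 4-cycle of $K$. This is impossible if $K$ is an 8-cycle. If $K$ consists of two 4-cycles, then the three components are joined in pairs. This gives a cycle with three edges of color $5$, again a contradiction.

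\vspace{5pt}
\noindent\textbf{Case 2.} $R=(0,0,0,1,-1)$.

Here $\rho(4)=\rho(5)$, and $\rho(1),\ldots,\rho(4)$ are affinely independent. There are no 4-cycles. By \eqref{strong}, every 6-cycle has the cyclic color sequence $a,b,4,a,b,5$ for some distinct $a,b\in\{1,2,3\}$.

The sum of two distinct 6-cycles is even, so it has at least eight edges. We claim that some such sum has exactly eight. Otherwise each has at least ten. According as there are at most one, exactly two, or at least three 6-cycles, the seven nonzero elements of the cycle space then have total size at least
$$6+6\cdot8,\qquad2\cdot6+10+4\cdot8,\qquad\text{or}\qquad4\cdot6+3\cdot10.$$
Each of these equals $54$, contrary to \eqref{average}.

So there are 6-cycles $C,C'$ whose sum is an 8-cycle $D$. They share two edges. If these edges were disjoint, they would be chords of $D$ and would create a 4-cycle. Hence they form a path. Read $C$ and $C'$ starting with this path, in the same direction. Their third edges have different colors.

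Suppose first that the path has colors $a,b\in\{1,2,3\}$. The two sequences are then
$$a,b,4,a,b,5\qquad\text{and}\qquad a,b,5,a,b,4.$$
The integer sum $w$ of the two signed cycles is a dependency. The cycles have the same image under $\rho$, so by Lemma \ref{cubic} (1) and \eqref{faithful}, $\Psi(w)$ is twice a nonzero element of $\F_p$. This contradicts Lemma \ref{image} (2).

Otherwise, after reversing the direction and exchanging $4$ and $5$ if necessary, the sequences are
$$a,4,b,a,5,b\qquad\text{and}\qquad a,4,b',a,5,b',$$
where $\{a,b,b'\}=\{1,2,3\}$. Then $D$ reads $b,a,5,b,b',5,a,b'$. It is balanced, and its four colors have affinely independent images. This contradicts Lemma \ref{eight}.
\end{proof}

\subsection{Proof of Theorem \ref{thirteen}}

\noindent By Lemmas \ref{planarcase} and \ref{spatialcase}, the configuration $\ma F$ does not exist. So $\ma H$ is $\ma G_3(e+3,e)$-free for $3\le e\le13$. Given $n$, take the largest $d$ for which $\ma H$ has at most $n$ vertices, and add isolated vertices. Then $\log n=d^3+O(d^2)$ and $|\ma H|\ge n^22^{-O((\log n)^{2/3})}$. \qed

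\begin{remark}\label{limit}
{\rm Every subhypergraph of $\ma H$ with $n^{2-o(1)}$ edges has $18$ edges on at most $21$ vertices. To see this, we use a graph on pairs of vertices, as in \cite{STy}. By convexity, there are $n^{2.1-o(1)}$ pairs of distinct edges $(x,y,z),(x',y',z)$ in which $x$ and $x'$ agree in the first $\lceil0.9d\rceil$ coordinates. Then $y$ and $y'$ agree there too. After splitting the vertices at random into two classes, we keep a constant fraction of the pairs, namely those with $x,y$ in the first class and $x',y'$ in the second. Joining $(x,x')$ to $(y,y')$ gives a bipartite graph with $n^{1.1+o(1)}$ vertices and $n^{2.1-o(1)}$ edges. A $K_{3,3}$-free graph on $m$ vertices has $O(m^{5/3})$ edges \cite{KST}, so this graph contains a $K_{3,3}$. The corresponding $18$ edges are distinct by linearity and cover at most $12+9$ vertices. Thus a different construction is needed for $e=18$. We have not decided the cases $14\le e\le17$.}
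\end{remark}

\end{document}
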